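\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The random Schr\"odinger equation: the complete phase diagram for
slowly decorrelating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weak-coupling limit of the compensated wave function in a
slowly decorrelating Gaussian potential for all the parameters left open by
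Gu and Ryzhik. The result holds in every dimension and includes initial data
that vary on the scale of the potential. In this range the previously known
time scale is too short to affect any non-zero frequency. On the correct
scale, the limit is a fractional Brownian phase if the spatial correlations
decay more slowly than $1/|x|$. If they decay faster, there is a new critical
wavelength: longer waves acquire a Brownian phase, critical waves obey an
It\^o--Schr\"odinger equation, and shorter waves become complex Gaussian. In
the borderline case a random phase and a Gaussian component coexist.
\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of the solution of
\begin{equation}\label{eq:schr}
i\partial_t\phi+\frac12\Delta\phi-\eps V(t,x)\phi=0,\qquad
\phi(0,x)=\phi_0(\ell x),\qquad x\in\R^d,
\end{equation}
where $\eps\ll1$, $\ell=\eps^\alpha$ with $\alpha\ge0$, and
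$\phi_0\in\mathcal S(\R^d)$. The potential
$V(t,x)=\int e^{ip\cdot x}\hat V(t,dp)$ is the centered Gaussian field with
\[
\E\{V(t+s,x+y)V(s,y)\}=\int_{\R^d}e^{-\g(p)|t|}e^{ip\cdot x}m(dp),\qquad
m(dp)=\frac{a(p)}{|p|^{2\gamma+d-2}}\frac{dp}{(2\pi)^d},
\]
and $\g(p)=\mu|p|^{2\beta}$, $\mu>0$. The function $a\ge0$ is even, bounded,
compactly supported and continuous at the origin, with $a(0)>0$. We write
$m_0$ for the measure $m$ with $a(p)$ replaced by $a(0)$. Slow decorrelation
means that
\begin{equation}\label{eq:slow}
0<\gamma,\beta<1,\qquad \gamma+\beta>1.
\end{equation}
The problem is to find a time scale $T_\eps$ on which the compensated wave
function
\begin{equation}\label{eq:psi}
\psi_\eps(t,\xi)=\ell^d\,\hat\phi(tT_\eps,\ell\xi)\,
e^{i|\ell\xi|^2tT_\eps/2}
\end{equation}
has a non-trivial limit, and to identify this limit.

Set
\[
\kappa=\frac{2\beta}{2\beta+\gamma-1},\qquad \alpha_c=\frac{\kappa}{2\beta},
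\qquad \alpha_1=\kappa-\alpha_c=\frac{2\beta-1}{2\beta+\gamma-1}.
\]
Gu and Ryzhik \cite{gr} solved the problem, with $T_\eps=\eps^{-\kappa}$, for
all positive $\alpha\ge\alpha_1$. Their limit is deterministic for
$\alpha>\alpha_c$, is driven by a fractional Gaussian field for
$\alpha=\alpha_c$, and is a random phase modulation for $\alpha<\alpha_c$.
The case $\alpha=0$, $\beta\le1/2$ is due to Bal, Komorowski and Ryzhik
\cite{bkr}. What remains is the range
\begin{equation}\label{eq:range}
\frac12<\beta<1,\qquad 0\le\alpha<\alpha_1,
\end{equation}
whose exclusion is attributed in \cite{gr} to the method of proof. We treat
all of it here. Both the time scale and the nature of the limit turn out to
change, so the threshold $\alpha_1$ is a feature of the equation itself.

\subsubsection*{The competing scales}

We begin with an informal count. A wave of frequency $k=\ell\xi$ moves with
velocity $k$, and by time $T$ it collects the phase
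$\eps\int_0^TV(s,ks)ds$. Along this ray, the mode $p$ of the potential
decorrelates at the rate $\g(p)$ and oscillates at the rate $k\cdot p$. The
two rates are comparable when $|p|$ is of the order
\[
\rho=\ell^{1/(2\beta-1)},
\]
and for smaller $|p|$ the oscillation is faster. If $d\ge2$, the modes with
$1/(\ell T)<|p|<\rho$ contribute about
\[
\frac{\eps^2T}{\ell}\int_{1/(\ell T)}^{\rho}\frac{dr}{r^{2\gamma}}
\]
to the variance of the phase. The lower endpoint dominates if $\gamma>1/2$,
and the upper one if $\gamma<1/2$. We are led to a fractional, a Brownian and
a logarithmic case, with the time scales
\begin{equation}\label{eq:T}
\begin{array}{lll}
{\rm(F)}&\gamma>1/2:&T_\eps=\eps^{-1/\gamma}\ell^{(1-\gamma)/\gamma},\\[2pt]
{\rm(B)}&\gamma<1/2,\hbox{ or }\gamma=1/2\hbox{ and }d=1:\quad&
T_\eps=\eps^{-2}\rho^{2\gamma+2\beta-2},\\[2pt]
{\rm(L)}&\gamma=1/2\hbox{ and }d\ge2:&T_\eps=\eps^{-2}\ell/|\log\eps|.
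\end{array}
\end{equation}
A mode acts as a mere phase only if $|p|^2T\ll1$; otherwise it diffracts the
wave. In case (B), the equality $\rho^2T_\eps=1$ holds when $\alpha$ equals
\[
\alpha_*=\frac{2\beta-1}{\beta+\gamma}\in(0,\alpha_1),
\]
and one should expect a further transition there.

\subsection*{The main result}

The limits are expressed through the following objects. For $\xi\ne0$, let
\[
c_\gamma=\int_{\R^d}\Big|\int_0^1e^{ip_1s}ds\Big|^2m_0(dp),\qquad
\Sigma(\xi,dp)=\frac{2\g(p)\,m_0(dp)}{\g(p)^2+(\xi\cdot p)^2},\qquad
\Sigma(\xi)=\Sigma(\xi,\R^d).
\]
Let $B(t,x)=\int_0^t\int e^{ip\cdot x}B(dr,dp)$ be the real Brownian field
with spatial spectral measure $\Sigma(\xi,dp)$. We denote by $\U(t)$ the
value at $x=0$ of the solution of the It\^o--Schr\"odinger equation
$d\U=\frac i2\Delta\U\,dt-i\,\U\circ dB$ with initial condition $1$, that is,
\begin{equation}\label{eq:ito}
\U(t)=e^{-t\Sigma(\xi)/2}\sum_{n\ge0}(-i)^n\int_{0<r_1<\dots<r_n<t}
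\exp\Big\{-\frac i2\int_0^t\Big|\sum_{j:\,r_j\le s}p_j\Big|^2ds\Big\}
\prod_{j=1}^nB(dr_j,dp_j).
\end{equation}
With $\omega(v,p)=v\cdot p+|p|^2/2$ and $b(p)=\g(p)+i|p|^2/2$, define
\[
\D(\xi)=\int_{\R^d}\frac{b(p)\,m(dp)}{b(p)^2+(\xi\cdot p)^2},\qquad
\nu^0_v(dp)=\frac{2\g(p)\,m(dp)}{\g(p)^2+\omega(v,p)^2},
\]
and let $\bar K$ be the Markov process that starts at $\xi$ and jumps from
$v$ to $v+p$ at the rate $\nu^0_v(dp)$. We will see that these objects are
well defined in the cases where they are used. Finally, $N(0,\sigma^2)$ is a
real centered Gaussian variable of variance $\sigma^2$, and $Z$ is a
centered complex Gaussian with $\E|Z|^2=1$ and $\E Z^2=0$. Distinct random
variables in the formulas below are independent.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:slow} and \eqref{eq:range}, let $d\ge1$, and let $T_\eps$ be
given by \eqref{eq:T}. For every $t>0$ and $\xi\neq0$, the law of
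$\psi_\eps(t,\xi)$ converges as $\eps\to0$ to that of the following variable
$\bar\psi$.

(i) In case {\rm(F)},
\[
\bar\psi=\hat\phi_0(\xi)\exp\big\{iN(0,c_\gamma|\xi|^{2\gamma-2}t^{2\gamma})\big\}.
\]

(ii) In case {\rm(B)}, $\bar\psi=e^{iN(0,\sigma_0^2)}\Psi$, where
$\sigma_0^2=0$ if $\gamma<1/2$, $\sigma_0^2=a(0)t/|\xi|$ if $\gamma=1/2$, and
\[
\Psi=\begin{cases}
\hat\phi_0(\xi)\,e^{iN(0,t\Sigma(\xi))},&\alpha_*<\alpha<\alpha_1,\\[2pt]
\hat\phi_0(\xi)\,\U(t),&\alpha=\alpha_*,\\[2pt]
\hat\phi_0(\xi)\big[e^{-t\Sigma(\xi)/2}+(1-e^{-t\Sigma(\xi)})^{1/2}Z\big],
&0<\alpha<\alpha_*,\\[2pt]
\hat\phi_0(\xi)e^{-t\D(\xi)}+
\big(\E|\hat\phi_0(\bar K(t))|^2-|\hat\phi_0(\xi)e^{-t\D(\xi)}|^2\big)^{1/2}Z,
&\alpha=0.
\end{cases}
\]

(iii) In case {\rm(L)},
\[
\bar\psi=\hat\phi_0(\xi)\,e^{iN(0,\sigma^2)}
\big[e^{-\Lambda/2}+(1-e^{-\Lambda})^{1/2}Z\big],
\]
where, with the convention $|S^0|=2$,
\[
\Lambda=c\Big(1-\frac{\alpha}{\alpha_*}\Big)_+,\qquad
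\sigma^2=2c\Big(1-\frac\alpha{\alpha_1}\Big)-\Lambda,\qquad
c=\frac{a(0)|S^{d-2}|\,t}{(2\pi)^{d-1}|\xi|}.
\]
\end{theorem}

The limit is a pure phase in case (F), in case (B) with $\alpha>\alpha_*$,
and in case (L) with $\alpha\ge\alpha_*$. We call these the \emph{phase
regimes}, and the others the \emph{scattering regimes}. The next statement
strengthens the convergence in the phase regimes. It also settles the
frequency $\xi=0$, and shows that the time scale of \cite{gr} is too short
for every other frequency.

\begin{proposition}\label{prop:phase}
Assume \eqref{eq:slow} and \eqref{eq:range}. In the phase regimes,
\begin{equation}\label{eq:strong}
\E\Big|\psi_\eps(t,\xi)-\hat\phi_0(\xi)
\exp\Big\{-i\eps\int_0^{tT_\eps}V(s,\ell\xi s)ds\Big\}\Big|^2\to0,
\end{equation}
and the finite-dimensional distributions in $t$ of the phase converge to
those of a fractional Brownian motion of Hurst index $\max(\gamma,1/2)$.

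If instead $T_\eps=\eps^{-\kappa}$, then \eqref{eq:strong} holds throughout
\eqref{eq:range}, for all $\xi\in\R^d$. In that case
$\psi_\eps(t,\xi)\to\hat\phi_0(\xi)$ in probability for $\xi\ne0$, while
$\psi_\eps(t,0)\to\hat\phi_0(0)e^{iN(0,Dt^{2/\kappa})}$ in law, with
$D=\int_{[0,1]^2}\int e^{-\g(p)|s-s'|}m_0(dp)dsds'$.
\end{proposition}

Together with \cite{bkr,gr}, these results give the limit for every
$\alpha\ge0$, every $\xi$ and all the parameters \eqref{eq:slow}. As in
\cite{gr}, Theorem~\ref{thm:main} is a statement at a fixed $(t,\xi)$; we do
not study joint laws in the scattering regimes.

The proof in \cite{gr} bounds the terms of the Duhamel series by absolute
values. This produces powers of $\eps^2T_\eps^{2/\kappa}$, which diverges on
the scales \eqref{eq:T}, so we proceed differently. The Wiener chaos
coefficients of the solution are expressed through \emph{first} moments of
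waves that follow broken rays. We compute these moments by an energy
estimate, without expanding in $\eps$. The squares of the resulting
coefficients form the law of a jump process. They therefore exhaust the
conserved mass, and whatever has not been computed must be negligible.

Several ingredients are borrowed. The equation for the average over a
Markovian potential goes back to Pillet \cite{pillet}, and the error in it is
measured in an $H_{-1}$ norm in the spirit of Kipnis and Varadhan \cite{kv}.
Unitarity is used to control remainders, in a different way, in \cite{ey}.
Gaussianity comes from the fourth moment theorem \cite{np,pt}.

Limits of the types found here are known in other settings. The last line of
(ii) has the form obtained in \cite{bkr} under the assumption
$\int m(dp)/\g(p)<\infty$, which fails under \eqref{eq:slow}. Complex
Gaussian limits for potentials that are white or rapidly decorrelating in
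time are proved in \cite{bn1,bn2,gk}. For paraxial waves, the
It\^o--Schr\"odinger equation is derived in \cite{gs}, and media with
long-range correlations are treated in \cite{bgs,gp}, where fractional phases
and fractional noises appear. Gomez \cite{gomez1,gomez2} studies the Wigner
transform, rather than the wave function, in slowly decorrelating potentials.

Section~\ref{s:dex} contains the estimate on the first moment. In
Section~\ref{s:phase} we locate the relevant modes of the potential and treat
the phase regimes. The scattering regimes occupy Section~\ref{s:scat}.

\section{The Duhamel expansion and a first moment estimate}\label{s:dex}

From now on $t$ and $\xi$ are fixed, $T=tT_\eps$, $k=\ell\xi$, and $\eps$ is
small. The symbol $\|\cdot\|$ denotes the $L^2$ norm in all the variables,
including the randomness.

\subsubsection*{The expansion and the conservation of mass}

For times $s=(s_1,\dots,s_N)$, momenta $p=(p_1,\dots,p_N)$, and a step
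function $v:[0,T]\to\R^d$, put
\[
v_{s,p}(\tau)=k+\sum_{j:\,s_j\le\tau}p_j,\qquad
\Theta(v)=\frac12\int_0^T(|v(\tau)|^2-|k|^2)d\tau.
\]
We replace $V(s,x)$ by $V(T-s,-x)$, which has the same law. The Duhamel
series for \eqref{eq:psi}, see \cite[Section 2]{gr}, then reads
\begin{equation}\label{eq:duh}
\psi_\eps=\sum_{N\ge0}\frac{(-i\eps)^N}{N!}\int_{[0,T]^N}ds\int
\prod_{j=1}^N\hat V(s_j,dp_j)\,e^{-i\Theta(v_{s,p})}\,
\hat\phi_0\Big(\frac{v_{s,p}(T)}{\ell}\Big).
\end{equation}
Let $P$ be the self-adjoint generator of the spatial shifts on
$L^2(\Omega)$. It acts as $-i\nabla$ on stationary fields, and it multiplies
$\prod_j\hat V(s_j,dp_j)$ by $\sum_jp_j$. Given a step function $v$, define
$u^v(s)\in L^2(\Omega)$ by the Duhamel series of the equation
\begin{equation}\label{eq:u}
\partial_su^v=-i\big[v(s)\cdot P+\tfrac12|P|^2+\eps V(s,0)\big]u^v,\qquad
u^v(0)=1.
\end{equation}
The $N$-th term is a polynomial of degree $N$ in $V$, with spectral support
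in $|P|\le CN$. Multiplication by $V(s,0)$ has norm at most $C\sqrt{N+1}$ on
such polynomials, so this term has norm at most $(C\eps T)^N/\sqrt{N!}$.
This justifies, for fixed $\eps$, all the term-wise operations below. The
operator in brackets is symmetric, and a comparison with \eqref{eq:duh} gives
\begin{equation}\label{eq:mass}
\|u^v(s)\|=1,\qquad \psi_\eps=\hat\phi_0(\xi+P/\ell)\,u^k(T).
\end{equation}

\subsubsection*{The slow and the fast modes}

Let $\lambda=1/(\sqrt T\log T)$. We split $V=V_<+V_>$ into the independent
parts with $|p|\le\lambda$ (slow) and $|p|>\lambda$ (fast). Since
$\beta<1$, we have, with $\g(\lambda)=\mu\lambda^{2\beta}$,
\begin{equation}\label{eq:lam}
T\lambda^2\to0,\qquad T\g(\lambda)\to\infty,\qquad\lambda^{2-4\beta}/T\to0,
\end{equation}
and $|p|^2\le C\g(p)$ on the support of $a$. For $v\in\R^d$ and
$\g_T=\g+1/T$, define
\[
\bar\nu_v(dp)=\frac{\eps^2T\g_T\,m_0(dp)}{\g_T^2+(v\cdot p)^2},\qquad
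\nu_v(dp)=\frac{2\eps^2T\g\,\one_{|p|>\lambda}\,m(dp)}{\g^2+\omega(v,p)^2},
\qquad
\Gamma(v)=\int_{|p|>\lambda}\frac{\eps^2T\,m(dp)}{\g+i\omega(v,p)}.
\]
Then $2\,{\rm Re}\,\Gamma(v)=\nu_v(\R^d)$, and symmetrization under
$p\mapsto-p$ gives
\begin{equation}\label{eq:sym}
\Gamma(v)=\eps^2T\int_{|p|>\lambda}\frac{b(p)\,m(dp)}{b(p)^2+(v\cdot p)^2}
=\frac12\int\big(1+O(|p|^{2-2\beta})\big)\nu_v(dp).
\end{equation}
For the fast modes, $|\g+i\omega(v,p)|$ is comparable to $|\g_T+iv\cdot p|$.
Hence
\begin{equation}\label{eq:dom}
\nu_v\le C\bar\nu_v,\qquad|\Gamma(v)|\le C\bar\nu_v(|p|>\lambda).
\end{equation}
We say that a step function $v$ is \emph{$M$-admissible} if it has at most
$M$ jumps and $\bar\nu_{v(s)}(\R^d)\le M$ for all $s$. The phase produced by
the slow modes along the corresponding broken ray is
\[
\Phi^v(s)=\eps\int_0^sV_<\Big(s',-\int_{s'}^sv\Big)ds',\qquad
\partial_s\Phi^v+iv\cdot P\Phi^v=\eps V_<(s,0).
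\]
We abbreviate $\Phi^v=\Phi^v(T)$.

\begin{lemma}\label{lem:phi}
If $v$ and $v'$ are $M$-admissible and $s\le T$, then
\[
\|Pe^{-i\Phi^v(s)}\|\le C_M\lambda,\qquad
\||P|^2e^{-i\Phi^v(s)}\|\le C_M\lambda^2,\qquad
\|\Phi^v-\Phi^{v'}\|\le C_M\lambda\int_0^T|v-v'|.
\]
\end{lemma}

{\bf Proof.} For an interval $I\subset[0,T]$ and $y\in\R$, direct integration
gives
\begin{equation}\label{eq:F}
F_I(\g,y):=\int_{I^2}e^{-\g|s-s'|+iy(s-s')}dsds'
=\frac{2|I|\g+O(1)}{\g^2+y^2}.
\end{equation}
As also $0\le F_I\le T^2$, it follows that
\begin{equation}\label{eq:Fb}
F_I(\g,y)\le\frac{CT\g_T}{\g_T^2+y^2}.
\end{equation}
Consider the seminorm
$[w]_p^2=\eps^2\int_{[0,T]^2}e^{-\g(p)|s-s'|}w(s)\overline{w(s')}dsds'$, and
let $w_p(s)=\exp(-ip\cdot\int_s^Tv)$. Splitting $[0,T]$ at the jumps of $v$
and using \eqref{eq:Fb}, we get
\begin{equation}\label{eq:sup}
\int\sup_{\tau\le T}\,[\one_{[0,\tau]}w_p]_p^2\,m(dp)\le C_M.
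\end{equation}
Thus $\|\Phi^v(s)\|\le C_M$. The first two bounds follow from the chain rule,
because $\Phi^v(s)$ is the value at the origin of a stationary Gaussian field
with spectrum in $|p|\le\lambda$. Next,
\[
\|\Phi^v-\Phi^{v'}\|^2=\int_{|p|\le\lambda}[\chi_pw_p]_p^2\,m(dp),\qquad
\chi_p(s)=e^{-ip\cdot\int_s^T(v'-v)}-1
=-\int_0^T\chi_p'(\tau)\one_{[0,\tau]}(s)d\tau.
\]
Since $|\chi_p'|\le\lambda|v-v'|$, the last bound follows from Minkowski's
inequality and \eqref{eq:sup}.~$\Box$

\subsubsection*{The average over the fast modes}

The following lemma is our main estimate.

\begin{lemma}\label{lem:mean}
Let $A(v)=\E\{u^v(T)\,|\,V_<\}$. For each $M$, uniformly over $M$-admissible
$v$,
\[
\Big\|A(v)-\exp\Big\{-i\Phi^v-\frac1T\int_0^T\Gamma(v(s))ds\Big\}\Big\|\to0.
\]
\end{lemma}

{\bf Proof.} Let $m_>$ be the restriction of $m$ to $|p|>\lambda$. Let
$\mathfrak F$ be the symmetric Fock space over $L^2(m_>)$, with creation and
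annihilation operators $\fa^*$ and $\fa$. For a function $w$, let $\N(w)$
multiply the $n$-particle component by $w(p_1)+\dots+w(p_n)$. We work with
$V_<$-measurable random elements of $\mathfrak F$. On them we set
$\mathcal P=P_<+\N(p)$, where $P_<$ is $P$ acting on the slow modes. Let $X$
solve
\begin{equation}\label{eq:X}
\partial_sX+\N(\g)X+i\Big[v\cdot\mathcal P+\frac12|\mathcal P|^2
+\eps V_<(s,0)+\eps\fa^*(1)+\eps\fa(1)\Big]X=0,
\end{equation}
with $X(0)$ the vacuum. Its Duhamel series converges for the same reason as
that of \eqref{eq:u}. The vacuum component of $X(T)$ is $A(v)$. Indeed, in
the series for this component, a particle created at time $s'$ and
annihilated at time $s$ has the weight $e^{-\g(p)(s-s')}m_>(dp)$ and adds $p$
to the momentum on $[s',s]$. This is exactly the contribution of a Wick pair
of two factors $V_>$ to the series for $A(v)$.

We approximate $X$ by a coherent state. Let $\theta_s(p)$ and $\eta_s$ vanish
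at $s=0$ and solve
\begin{equation}\label{eq:theta}
\partial_s\theta=-(\g+i\omega(v(s),p))\theta-i\eps,\qquad
\partial_s\eta=i\eps\int\theta\,dm_>.
\end{equation}
Put
\[
G=e^{-\eta}\sum_{n\ge0}\frac{\theta^{\otimes n}}{\sqrt{n!}},\qquad
X_0=e^{-i\Phi}G,\qquad \Phi=\Phi^v(s).
\]
If $v_j$ are the successive values of $v$, then
$|\theta_s|\le2\eps\sum_j|\g+i\omega(v_j,p)|^{-1}$. By \eqref{eq:dom},
$\|\sqrt\g\,\theta\|^2\le C/T$, where the constants now depend on $M$.
Consequently,
\begin{equation}\label{eq:thb}
\|\theta\|^2\le\frac{C}{T\g(\lambda)},\qquad\|p\theta\|^2\le\frac CT,\qquad
\Big\|\frac{p\theta}{\sqrt\g}\Big\|^2\le\frac{C\lambda^{2-4\beta}}T.
\end{equation}
Moreover, $\|G\|^2=\exp(\|\theta\|^2-2\,{\rm Re}\,\eta)\le1$, since the
derivative of the exponent is $-2\|\sqrt\g\,\theta\|^2$.

The vector $G$ satisfies $\fa(1)G=(\int\theta\,dm_>)G$ and
\[
\partial_sG=[\fa^*(\partial_s\theta)-\partial_s\eta]G,\quad
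\N(w)G=\fa^*(w\theta)G,\quad
|\N(p)|^2G=\N(|p|^2)G+\sum_{l=1}^d\fa^*(p_l\theta)^2G,
\]
where $p_l$ denotes a coordinate of $p$. Therefore, when $X_0$ is inserted
into the left side of \eqref{eq:X}, all that is left is
\[
\frac i2\big(|P_<|^2e^{-i\Phi}\big)G+\frac i2\sum_{l=1}^d\fa^*(p_l\theta)Y_l,
\qquad
Y_l=2\big(P_{<,l}e^{-i\Phi}\big)G+e^{-i\Phi}\fa^*(p_l\theta)G.
\]
We have $\|\fa^*(w)G\|^2\le(1+\|\theta\|^2)\|w\|^2$. Thus Lemma~\ref{lem:phi}
and \eqref{eq:thb} give $\|Y_l\|\le CT^{-1/2}$. Let $Y=X_0-X$. The operator
in brackets in \eqref{eq:X} is symmetric, and
$\|\fa(w)Y\|\le\|w/\sqrt\g\|\,\|\N(\g)^{1/2}Y\|$ by the Cauchy--Schwarz
inequality. Hence
\[
\frac12\frac d{ds}\|Y\|^2+\|\N(\g)^{1/2}Y\|^2\le
C\lambda^2\|Y\|+\frac{C\lambda^{1-2\beta}}{T}\|\N(\g)^{1/2}Y\|.
\]
We absorb the last factor into the left side and integrate. By
\eqref{eq:lam},
\[
\sup_{s\le T}\|Y(s)\|^2\le C(T\lambda^2)^2+\frac{C\lambda^{2-4\beta}}T\to0.
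\]

The vacuum component of $X_0(T)$ is $e^{-i\Phi^v-\eta_T}$, so it remains to
compute $\eta_T$. On an interval $[s',s]$ where $v=v_j$, \eqref{eq:theta}
gives
\[
\eta_s-\eta_{s'}=\frac{s-s'}T\Gamma(v_j)
-i\eps\int\frac{\theta_s-\theta_{s'}}{\g+i\omega(v_j,p)}\,dm_>.
\]
By the Cauchy--Schwarz inequality, the last term is at most
$C/(T\g(\lambda))$ in absolute value, and this tends to zero.~$\Box$

\section{The effective modes and the phase regimes}\label{s:phase}

\subsubsection*{Locating the effective modes}

Let $T_\eps$ be as in \eqref{eq:T}, let $\xi\ne0$, and put
$\rho_0=1/(\ell T)$. In case (B),
\begin{equation}\label{eq:scales}
\rho/\rho_0=t\,\eps^{-2(1-\alpha/\alpha_1)},\qquad
\rho^2T=t\,\eps^{-2(1-\alpha/\alpha_*)}.
\end{equation}
In case (L) both right sides are divided by $|\log\eps|$, and in case (F) we
have $\rho/\rho_0=t\eps^{-(1-\alpha/\alpha_1)/\gamma}$. As $\rho\le\ell$, the
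quantity $\ell^2T\ge\rho/\rho_0$ grows at least like a power of $1/\eps$ in
all three cases. It follows that
\begin{equation}\label{eq:order}
\rho_0\ll\lambda\ll T^{-1/2}\ll\ell.
\end{equation}

We call case (B) with $\alpha=0$ the \emph{kinetic} case. The numbers
$\sigma^2$ and $\Lambda$ were defined in Theorem~\ref{thm:main} in case (L).
In the other cases we set
\[
(\sigma^2,\Lambda)=\begin{cases}
(c_\gamma|\xi|^{2\gamma-2}t^{2\gamma},\,0)&\hbox{in case (F)},\\
(\sigma_0^2+t\Sigma(\xi),\,0)&\hbox{in case (B) with }\alpha>\alpha_*,\\
(\sigma_0^2,\,t\Sigma(\xi))&\hbox{in case (B) with }\alpha\le\alpha_*.
\end{cases}
\]
The phase regimes are those with $\Lambda=0$.

\begin{lemma}\label{lem:modes}
(a) If $M^{-1}\le|v|/\ell\le M$, then $\bar\nu_v(\R^d)\le C_M$.

(b) $\|\Phi^k\|^2\to\sigma^2$.

(c) In the phase regimes, $\bar\nu_k(|p|>\lambda)\to0$.

(d) In the non-kinetic scattering regimes, let $v=v_\eps$ satisfy
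$v/\ell\to\xi$, and let $q$ have the law $\nu_v/\nu_v(\R^d)$. Then
$\Gamma(v)\to\Lambda/2$, $q/\ell\to0$ in probability, and
$\omega(v,q)/\g(q)$ is tight. The direction $q/|q|$ has a limit in law, which
does not depend on the choice of $v_\eps$, and two independent copies of this
limit are almost surely not orthogonal. If $\alpha<\alpha_*$, then
$|q|\sqrt T\to\infty$ in probability.
\end{lemma}

{\bf Proof.} Under $\bar\nu_v$, the variable $r=|p|$ has the density
\begin{equation}\label{eq:radial}
\frac{a(0)}{(2\pi)^d}\frac{\eps^2T}{|v|}\frac{J(\delta)}{r^{2\gamma}},\qquad
J(\delta)=\int_{S^{d-1}}\frac{\delta\,de}{\delta^2+e_1^2},\qquad
\delta=\frac{\g_T(r)}{r|v|}\asymp\frac{\rho_0}r+\Big(\frac r\rho\Big)^{2\beta-1}.
\end{equation}
In every dimension, $J(\delta)\le C\min(1,1/\delta)$. If $d=1$, then
$J(\delta)\le2\min(\delta,1/\delta)$. The variance $\|\Phi^k\|^2$ is the mass
of $\{|p|\le\lambda\}$ under the measure
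\[
\varsigma(dp)=\eps^2F_{[0,T]}(\g(p),k\cdot p)\,m(dp),
\]
and $\varsigma\le C\bar\nu_k$ by \eqref{eq:Fb}.

\emph{Case (F).} Here $\eps^2T/\ell\asymp\rho_0^{2\gamma-1}$. In the variable
$x=r/\rho_0$, the density \eqref{eq:radial} is at most
$Cx^{-2\gamma}\min(1,x)$, which is integrable. This proves (a), and also (c)
in view of \eqref{eq:order}. Substitute $p=p'/(\ell T_\eps)$. We have
$\eps^2T_\eps^2(\ell T_\eps)^{2\gamma-2}=1$ and
$T_\eps\g(p)=\g(p')(\rho\ell T_\eps)^{1-2\beta}\to0$. Therefore
\begin{equation}\label{eq:lower}
\varsigma\to\Big|\int_0^te^{is\xi\cdot p'}ds\Big|^2m_0(dp')
\end{equation}
in total variation on compact subsets of $\{p'\ne0\}$. The limit has the mass
$c_\gamma|\xi|^{2\gamma-2}t^{2\gamma}$, and (b) follows.

\emph{Case (B).} Here $\eps^2T/\ell=t\rho^{2\gamma-1}$. If $\gamma<1/2$, the
density in the variable $x=r/\rho$ is at most
$Cx^{-2\gamma}\min(1,x^{1-2\beta})$, which is integrable by \eqref{eq:slow}.
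If $\gamma=1/2$ and $d=1$, the density in $r$ is at most
\[
\frac Cr\min\Big(\frac r{\rho_0},\frac{\rho_0}r\Big)
+\frac Cr\min\Big(\frac r\rho,\frac\rho r\Big)^{2\beta-1}.
\]
This proves (a). It also shows that the mass is carried by the scale $\rho$
and, only when $\gamma=1/2$, by the scale $\rho_0$. On the latter scale
\eqref{eq:lower} holds again. These modes are slow, and they contribute
$a(0)t/|\xi|$ to $\|\Phi^k\|^2$ by Plancherel's identity.

On the scale $\rho$ we substitute $p=\rho p'$. Then
$\g(p)=\rho^{2\beta}\g(p')$ and
$\omega(v,p)=\rho^{2\beta}(p'\cdot v/\ell+\rho^{2-2\beta}|p'|^2/2)$, while
$T\rho^{2\beta}=\rho/\rho_0\to\infty$. By \eqref{eq:scales}, these modes are
slow if $\alpha>\alpha_*$ and fast if $\alpha\le\alpha_*$. In the first case
\eqref{eq:F} shows that $\varsigma\to t\Sigma(\xi,dp')$ on compact subsets of
$\{p'\neq0\}$. This proves (b) and (c). If $0<\alpha\le\alpha_*$ and
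$v/\ell\to\xi$, then
\begin{equation}\label{eq:upper}
\nu_v\to t\Sigma(\xi,dp')
\end{equation}
pointwise as densities and in total variation. The limit is absolutely
continuous and $\rho\ll\ell$, so (d) follows from \eqref{eq:sym} and
\eqref{eq:scales}.

\emph{Case (L).} Here $\eps^2T/\ell=t/|\log\eps|$. The bound on $J$ gives
(a), and shows that the mass outside
$\rho_0|\log\eps|\le r\le\rho/|\log\eps|$ tends to zero. Inside this range,
$\delta\to0$ and $r\to0$ uniformly. Thus $a(p)$ may be replaced by $a(0)$,
and $\omega(v,p)$ by $v\cdot p$ in $\nu_v$, with a relative error $o(1)$.

The function $y\mapsto F_{[0,T]}(\g,y)$ is non-negative, has the integral
$2\pi T$, and obeys \eqref{eq:Fb}. For $r>\lambda$ the same is true of
$2T\g/(\g^2+y^2)$. We put $y=r|v|e_1$ and integrate over the sphere. As
$\delta\to0$, both functions concentrate on $|e_1|=O(\delta)$, and the
density of $e_1$ at zero is $|S^{d-2}|$. Hence $\varsigma$, and $\nu_v$ for
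$r>\lambda$, have the radial density
\[
\frac{c+o(1)}{r|\log\eps|},
\]
with $c$ as in Theorem~\ref{thm:main}. By \eqref{eq:scales},
\[
\frac{\log(\rho/\rho_0)}{|\log\eps|}\to2\Big(1-\frac\alpha{\alpha_1}\Big),
\qquad
\frac{\log(\rho/\lambda)}{|\log\eps|}\to1-\frac\alpha{\alpha_*}.
\]
This gives (b), (c) and, with \eqref{eq:sym}, $\Gamma(v)\to\Lambda/2$. The
concentration on $|e_1|=O(\delta)$ means that $\omega/\g$ is tight, and that
$q/|q|$ becomes uniform on the unit sphere of $\xi^\perp$. Finally, with
probability tending to one,
$T^{-1/2}|\log\eps|\le|q|\le\rho/|\log\eps|$.~$\Box$

\subsubsection*{The phase regimes}

{\bf Proof of Proposition~\ref{prop:phase}.} In the phase regimes the
constant function $k$ is admissible, and $\Gamma(k)\to0$ by
Lemma~\ref{lem:modes} and \eqref{eq:dom}. By \eqref{eq:mass} and
Lemma~\ref{lem:mean},
\[
\|u^k(T)-e^{-i\Phi^k}\|^2=2-2\,{\rm Re}\,\E\{A(k)e^{i\Phi^k}\}\to0.
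\]
As $\hat\phi_0$ is bounded and Lipschitz, Lemma~\ref{lem:phi} gives
\[
\|\psi_\eps-\hat\phi_0(\xi)e^{-i\Phi^k}\|\le o(1)+C\lambda/\ell\to0.
\]
In terms of the original potential, $\Phi^k=\eps\int_0^TV_<(s,ks)ds$. The
same integral of $V_>$ has variance at most $C\bar\nu_k(|p|>\lambda)\to0$.
This proves \eqref{eq:strong}. The phase in \eqref{eq:strong} is a Gaussian
process in $t$ with stationary increments. Its variance tends to $\sigma^2$,
which is a multiple of $t^{\max(2\gamma,1)}$, and this identifies the
finite-dimensional distributions. In particular, Theorem~\ref{thm:main} holds
in the phase regimes.

Now let $T_\eps=\eps^{-\kappa}$ and $\xi\in\R^d$. We have
$\bar\nu_k\le\eps^2Tm_0/\g_T$, and the substitution $p=\eps^{\alpha_c}p'$
turns the right side into the finite measure $t\,m_0(dp')/(\g(p')+1/t)$.
Also, $\eps^{\alpha_c}\ll\lambda\ll\ell$, because
$\alpha<\alpha_1<\kappa/2<\alpha_c$. The argument above therefore yields
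\eqref{eq:strong} again. The variance of the phase is now
\[
\int_{\R^d}\int_{[0,t]^2}
e^{-\g(p)|s-s'|+i\eps^{\alpha-\alpha_1}(\xi\cdot p)(s-s')}dsds'\,
\frac{a(\eps^{\alpha_c}p)}{a(0)}\,m_0(dp).
\]
By dominated convergence, it tends to $Dt^{2/\kappa}$ if $\xi=0$ and to zero
otherwise.~$\Box$

\section{The scattering regimes}\label{s:scat}

\subsubsection*{A jump process}

Let $K$ be the Markov process on $[0,T]$ that starts at $k$ and jumps from
$v$ to $v+q$ at the rate $\nu_v(dq)/T$. For fixed $\eps$ its total rate is
bounded. We denote its law by $\PP_\eps$, and identify a trajectory
$K=v_{r,q}$ with the list $z=(r,q)$ of its jump times $r_1<\dots<r_n$ and its
jumps $q_1,\dots,q_n$. We write $r_0=0$, $r_{n+1}=T$, and
\[
k_j=k+q_1+\dots+q_j,\qquad\g_j=\g(q_j),\qquad\omega_j=\omega(k_{j-1},q_j),
\]
so that $\Theta(K)=\sum_j\omega_j(T-r_j)$. Let $\G_M$ be the set of
trajectories with $n\le M$ such that, for all $j$ for which the expressions
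are defined,
\[
\frac1M\le\frac{|k_j|}\ell\le M,\qquad|\omega_j|\le M\g_j,\qquad
r_{j+1}-r_j\ge\frac TM,\qquad|q_j\cdot q_{j+1}|\ge\frac{|q_j||q_{j+1}|}M.
\]
By Lemma~\ref{lem:modes}(a), these trajectories are $C_M$-admissible.

\begin{lemma}\label{lem:jump}
In the scattering regimes,
$\lim_{M\to\infty}\liminf_{\eps\to0}\PP_\eps(\G_M)=1$. If $\alpha<\alpha_*$,
then $\PP_\eps(\min_j|q_j|\le L/\sqrt T)\to0$ for every $L$. In the
non-kinetic cases, $K(T)/\ell\to\xi$ in probability and $n$ is asymptotically
Poisson with mean $\Lambda$. In the kinetic case, $\bar K$ does not explode,
the law of $K(T_\eps\,\cdot)$ converges to that of $\bar K$ on $[0,t]$ in
total variation, and $\Gamma(k)\to t\D(\xi)$.
\end{lemma}

{\bf Proof.} In the non-kinetic cases we apply Lemma~\ref{lem:modes}(d) to one
jump after another, which is possible since each jump is $o(\ell)$. The times
$r_j/T$ converge to a Poisson process of rate $\Lambda$, and the directions
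$q_j/|q_j|$ become independent. All the claims follow.

In the kinetic case $\ell=1$, $T_\eps=\eps^{-2}$ and
$\nu_v=t\one_{|p|>\lambda}\nu_v^0$. By Lemma~\ref{lem:modes}(a) and monotone
convergence, $\nu^0_v(\R^d)$ is locally bounded on $\R^d\setminus\{0\}$. Then
\eqref{eq:sym} shows that the integral defining $\D(\xi)$ converges
absolutely, and that $\Gamma(k)\to t\D(\xi)$.

To exclude explosion, put $\chi=2\gamma+2\beta-2$. As $\gamma\le1/2$, we have
$0<\chi<1$. Since $\nu_v^0(dp)\le C|p|^{-d-\chi}dp$,
\[
\int\big|\log|v+p|-\log|v|\big|\,\nu^0_v(dp)\le C|v|^{-\chi},
\]
and the right side belongs to $L^1(\R^d)+L^\infty(\R^d)$. The density of
jumps from $v$ to $v'$ is symmetric in $(v,v')$. Thus the process killed at
its explosion time has a symmetric sub-Markov semigroup, which contracts both
$L^1$ and $L^\infty$. It follows that, for almost every starting point, the
total variation of $\log|\bar K|$ before time $t$ and before explosion has
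finite expectation. The trajectory then stays in a compact subset of
$\R^d\setminus\{0\}$, where the rate is bounded, and so it does not explode.
This extends to every starting point $\xi\ne0$, because the position after
the first jump has a density.

The density of the law of $K(T_\eps\,\cdot)$ converges pointwise to that of
$\bar K$, and Scheff\'e's lemma gives convergence in total variation. The
remaining claims hold because, for each $n$, the limit law is absolutely
continuous.~$\Box$

\subsubsection*{The chaos expansion of the solution}

We represent the fast modes as
\begin{equation}\label{eq:W}
\hat V_>(s,dq)=\sqrt{2\g(q)}\int_{-\infty}^se^{-\g(q)(s-r)}W(dr,dq).
\end{equation}
Here $W$ is a Gaussian white noise with the control measure $dr\,m_>(dq)$,
independent of $V_<$, and $\overline{W(dr,dq)}=W(dr,-dq)$. For a
$V_<$-measurable kernel $f$ defined on lists $z=(r,q)$, let
\[
I(f)=\sum_{n\ge0}\int_{r_1<\dots<r_n}f(z)\prod_{j=1}^nW(dr_j,dq_j).
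\]
Then $\|I(f)\|=\|f\|$, where the measure on lists of length $n$ is
$dz=\prod_jdr_j\,m_>(dq_j)$.

We apply Wick's theorem to the fast modes in the series for $u^k(T)$. If $n$
factors $\hat V_>(s_j,dq_j)$ are left unpaired, they add $v_{s,q}-k$ to the
momentum. As $|v+P|^2/2=|v|^2/2+v\cdot P+|P|^2/2$, the sum over all the other
factors is $e^{-i\Theta(v_{s,q})}A(v_{s,q})$. By \eqref{eq:W}, we obtain
$u^k(T)=I(f)$ with
\begin{equation}\label{eq:f}
f(z)=(-i\eps)^n\int_{[0,T]^n}\prod_{j=1}^n
\Big(\sqrt{2\g_j}\,e^{-\g_j(s_j-r_j)}\one_{s_j>r_j}\Big)
e^{-i\Theta(v_{s,q})}A(v_{s,q})\,ds.
\end{equation}
We compare $f$ with the explicit kernel
\begin{equation}\label{eq:h}
h(z)=\prod_{j=1}^n\frac{-i\eps\sqrt{2\g_j}}{\g_j-i\omega_j}\;
\exp\Big\{-i\Theta(K)-i\Phi^K-\frac1T\int_0^T\Gamma(K(s))ds\Big\},
\end{equation}
which we set to zero unless $0<r_1<\dots<r_n<T$. The modulus of $h$ is
deterministic. Since $2\,{\rm Re}\,\Gamma(v)=\nu_v(\R^d)$,
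\begin{equation}\label{eq:law}
|h(z)|^2dz=\PP_\eps(dz).
\end{equation}

\begin{proposition}\label{prop:chaos}
Let $H(z)=\hat\phi_0(k_n/\ell)h(z)$. In the scattering regimes,
$\|\psi_\eps-I(H)\|\to0$.
\end{proposition}

{\bf Proof.} Fix $M$ and $z\in\G_M$. We write $s_j=r_j+\tau_j$ in
\eqref{eq:f}, and view the $\tau_j$ as independent exponential variables with
the rates $\g_j$. Then $f(z)$ is $\prod_j(-i\eps\sqrt{2/\g_j})$ times the
average over $\tau$ of
\[
\one_{\max_js_j\le T}\,e^{-i\Theta(v)}A(v),\qquad v=v_{r+\tau,q}.
\]
This quantity has norm at most one, by \eqref{eq:mass}. Fix $L$. Outside an
event of probability at most $Me^{-L}$, we have $\tau_j\le L/\g_j$ for all
$j$, and hence $\tau_j/T\le L/(T\g(\lambda))\to0$. For small $\eps$, the
function $v$ then takes the values $k_0,\dots,k_n$ in this order, and
\[
\Theta(v)=\Theta(K)-\sum_j\omega_j\tau_j,\qquad
\lambda\int_0^T|v-K|\le\lambda\sum_j\frac{L|q_j|}{\g_j}
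\le C_ML\lambda^{2-2\beta}\to0.
\]
By Lemmas~\ref{lem:phi} and \ref{lem:mean}, we may replace $A(v)$ by
$\exp\{-i\Phi^K-T^{-1}\int_0^T\Gamma(K)\}$ with an error $o(1)$. The average
of $e^{i\omega_j\tau_j}$ is $\g_j/(\g_j-i\omega_j)$. Letting $\eps\to0$ and
then $L\to\infty$, we find that, uniformly on $\G_M$,
\[
\big(\E|f(z)-h(z)|^2\big)^{1/2}\le o(1)\prod_j\eps\sqrt{2/\g_j}
\le o(1)\,|h(z)|.
\]
In the last step we used $|\omega_j|\le M\g_j$ and $|\Gamma(k_j)|\le C_M$.
Thus $\|(f-h)\one_{\G_M}\|\to0$.

The complement of $\G_M$, which includes the lists with negative times, is
controlled by the conservation of mass. By \eqref{eq:mass} and
\eqref{eq:law},
\[
\|f\one_{\G_M^c}\|^2=1-\|f\one_{\G_M}\|^2=\PP_\eps(\G_M^c)+o(1),\qquad
\|h\one_{\G_M^c}\|^2=\PP_\eps(\G_M^c).
\]
Lemma~\ref{lem:jump} now gives $\|f-h\|\to0$. Finally, the operator
$\hat\phi_0(\xi+P/\ell)$ in \eqref{eq:mass} is bounded, and it acts on
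kernels as $\hat\phi_0((k_n+P_<)/\ell)$. By Lemma~\ref{lem:phi}, omitting
$P_<$ when it acts on $h\one_{\G_M}$ costs at most
$C_M\lambda/\ell\to0$.~$\Box$

\subsubsection*{The critical case $\alpha=\alpha_*$}

Here we are in case (B), and $\rho^2T_\eps=1$. By Lemma~\ref{lem:jump}, we
may replace $H$ by $\hat\phi_0(\xi)h$. By \eqref{eq:upper}, the jumps are of
the order $\rho$ in probability, and $\lambda\rho T\to0$. Thus
Lemma~\ref{lem:phi} lets us replace $\Phi^K$ by $\Phi^k$, and
\[
\|\psi_\eps-\hat\phi_0(\xi)e^{-i\Phi^k}I(h')\|\to0,
\]
where $h'=e^{i\Phi^K}h$ is deterministic. In particular, $I(h')$ is
independent of $\Phi^k$. We have
\[
\Theta(K)=\sum_j(k\cdot q_j)(T-r_j)+\frac12\int_0^T|K-k|^2.
\]
The function
\[
e^{-i(k\cdot q)(T-r)}\,\frac{\g(q)+ik\cdot q}{|\g(q)+ik\cdot q|}
\]
has modulus one and is conjugated under $q\mapsto-q$. It can therefore be
absorbed into $W$ without changing the law of the noise. After doing so, we
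substitute $r=T_\eps r'$, $q=\rho p$, and express both $I(h')$ and
\eqref{eq:ito} through a white noise with Lebesgue control measure. By
\eqref{eq:upper} and $\Gamma(k_j)\to t\Sigma(\xi)/2$, the kernel of $I(h')$
converges almost everywhere to that of $\U(t)$. Both kernels have norm one,
so they converge in $L^2$. With Lemma~\ref{lem:modes}(b), this proves
Theorem~\ref{thm:main} for $\alpha=\alpha_*$.

\subsubsection*{The Gaussian case $\alpha<\alpha_*$}

Fix $n\ge1$. Let $H_n$ be the restriction of $H$ to lists of length $n$,
extended by zero to $(\R\times\R^d)^n$. We will show that, given $V_<$, the
variables $I(H_n)$ are asymptotically circular Gaussian. By
Lemma~\ref{lem:jump} and \eqref{eq:order}, we may choose $L_\eps\to\infty$ so
slowly that $L_\eps\ll\ell\sqrt T$ and
$\PP_\eps(\min_i|q_i|<L_\eps/\sqrt T)\to0$. Set
\[
\G=\G_M\cap\{\min\nolimits_i|q_i|\ge L_\eps/\sqrt T\}.
\]
The first step is to show that $H_n$ oscillates in $r_j$ with the frequency
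$\omega_j$.

\begin{lemma}\label{lem:shift}
Let $1\le j\le n$. For a measurable function $\tau=\tau(q)$ with
$|\tau|\le\sqrt T/|q_j|$, put
\[
S_\tau H_n(r,q)=e^{-i\omega_j\tau}H_n(r_1,\dots,r_j+\tau,\dots,r_n,q).
\]
Then $\|S_\tau H_n-H_n\|\to0$, uniformly in $\tau$.
\end{lemma}

{\bf Proof.} On $\G$ we have $|\tau|\le T/L_\eps$, so the shift preserves the
order of the times. In \eqref{eq:h}, it changes $-i\Theta(K)$ by exactly
$i\omega_j\tau$, and the integral term by $O(1/L_\eps)$. By
Lemma~\ref{lem:phi}, it changes $\Phi^K$ by $O(\lambda\sqrt T)$ in
$L^2(\Omega)$. Hence $\|(S_\tau H_n-H_n)\one_\G\|\to0$. As $S_\tau$ is an
isometry,
\[
\|(S_\tau H_n)\one_{\G^c}\|^2=\|H_n\one_{\G^c}\|^2+o(1)
\le C\PP_\eps(\G^c)+o(1).
\]
It remains to let $M\to\infty$.~$\Box$

For a non-empty proper subset $\mathcal A$ of $\{1,\dots,n\}$, regard $H_n$
as the kernel of an operator from the $L^2$ functions of
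$(r_i,q_i)_{i\in\mathcal A}$ to those of the remaining variables. We denote
the norm of this operator by $|H_n|_{\mathcal A}$. It depends on $V_<$, and
it is bounded by the $L^2(dz)$ norm of the kernel.

\begin{lemma}\label{lem:gauss}
We have (a) $\E\{I(H_n)^2\,|\,V_<\}\to0$ in $L^1(\Omega)$, and (b)
$\E|H_n|_{\mathcal A}^2\to0$ for every $\mathcal A$.
\end{lemma}

{\bf Proof.} (a) The conditional expectation equals
$\mathcal Q(H_n)=\int H_n(r,q)H_n(r,-q)dz$. Take $j=1$. Let $\tau=\pi/|q_1|^2$
if $|q_1|\ge\pi/\sqrt T$, and $\tau=0$ otherwise. Since
$\omega(k,q_1)+\omega(k,-q_1)=|q_1|^2$, a change of variables gives
\[
|\mathcal Q(S_\tau H_n)+\mathcal Q(H_n)|\le
C\PP_\eps(n\ge1,\ |q_1|<\pi/\sqrt T)\to0.
\]
On the other hand, $\E|\mathcal Q(S_\tau H_n)-\mathcal Q(H_n)|\to0$ by
Lemma~\ref{lem:shift}.

(b) Choose $j$ such that exactly one of $j$ and $j+1$ belongs to
$\mathcal A$. Let $\zeta$ be the Fourier variable dual to $r_{j+1}$, and let
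$\Pi$ be the orthogonal projection onto
\begin{equation}\label{eq:strip}
|\zeta-\omega_{j+1}|\le|q_{j+1}|/\sqrt T.
\end{equation}
We apply Lemma~\ref{lem:shift} to the index $j+1$ with
$\tau=y\sqrt T/|q_{j+1}|$, and average over $y\in[0,1]$. The integral
$\int_0^1|e^{ixy}-1|^2dy$ is bounded below for $|x|\ge1$, so Plancherel's
identity gives $\|(1-\Pi)H_n\|\to0$. By Lemma~\ref{lem:jump}, it is now
enough to show that $|\Pi(H_n\one_\G)|_{\mathcal A}\to0$, uniformly in $V_<$,
for each fixed $M$.

We use polar coordinates for $q_j$, and put $x=|q_j|$. Let $Y$ stand for all
the variables other than $x$ and $r_{j+1}$. Let $\tilde H$ be $H_n\one_\G$
multiplied by the square root of the density of $dz$ in these coordinates.
Neither this multiplication nor the Fourier transform in $r_{j+1}$ changes
the operator norm. For fixed $Y$, let $R_Y$ be the operator whose kernel, in
the variables $(x,\zeta)$, is the Fourier transform of $\Pi\tilde H$. Testing
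against a product of two functions and using the Cauchy--Schwarz inequality
in $Y$, we get
\begin{equation}\label{eq:freeze}
|\Pi(H_n\one_\G)|_{\mathcal A}^2\le\int\|R_Y\|_{\rm op}^2\,dY.
\end{equation}
For fixed $Y$, the frequency $\omega_{j+1}$ is an affine function of $x$. Its
slope is $q_j\cdot q_{j+1}/|q_j|$, which is at least $|q_{j+1}|/M$ in
absolute value unless $R_Y=0$. By \eqref{eq:strip}, two rows of $R_Y$ have
disjoint supports in $\zeta$ when their values of $x$ differ by more than
$2M/\sqrt T$. We cut the $x$-axis into intervals $I$ of this length. The even
intervals give a block diagonal operator, and so do the odd ones. Therefore
\begin{equation}\label{eq:block}
\|R_Y\|^2_{\rm op}\le4\sup_I\int_I\int|\tilde H|^2dr_{j+1}dx.
\end{equation}

It remains to see that no single interval carries much mass. Let $w(x,Y)$ be
the density of $\prod_i\bar\nu_{k_{i-1}}(dq_i)$. By \eqref{eq:dom} and
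\eqref{eq:h}, $|\tilde H|^2\le CT^{-n}w$. Start from a point where
$\tilde H\ne0$, and increase $x$ by at most $L_\eps/\sqrt T$. The factors of
$w$ with $i<j$ do not change. The factor with $i=j$ changes by a bounded
ratio, since $x$ at most doubles. The same is true for $i>j$, since
$k_{i-1}\cdot q_i$ changes by at most
$L_\eps|q_i|/\sqrt T\le|q_i|^2\le C\g(q_i)$. Furthermore, as
$L_\eps\ll\ell\sqrt T$, the new point lies in the set $E$ where
$(2M)^{-1}\le|k_i|/\ell\le2M$ for all $i$. Averaging over the increment, we
obtain
\[
|\tilde H|^2\le CT^{-n}\frac{\sqrt T}{L_\eps}\int(w\one_E)(x',Y)\,dx'.
\]
We insert this into \eqref{eq:block} and \eqref{eq:freeze}, and recall that
all the times lie in $[0,T]$. This gives
\[
|\Pi(H_n\one_\G)|_{\mathcal A}^2\le
\frac{CM}{L_\eps}\int_E\prod_{i=1}^n\bar\nu_{k_{i-1}}(dq_i)
\le\frac{C_M}{L_\eps}\to0,
\]
where Lemma~\ref{lem:modes}(a) was applied to $q_n,\dots,q_1$ in
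turn.~$\Box$

We use the fourth moment theorem in the following form \cite{np,pt}.
\emph{Consider a sequence of vectors whose components are real multiple
Wiener--It\^o integrals of fixed positive orders, and suppose that their
covariance matrices converge. If the symmetric kernel $F$ of each component,
of order $n$, satisfies $\|F\otimes_lF\|\to0$ for $1\le l<n$, then the
vectors converge in law to a centered Gaussian vector with the limiting
covariance.} Here $F\otimes_lF$ is the contraction in $l$ variables.

We condition on $V_<$, and apply this theorem to the real and imaginary parts
of $I(H_1),\dots,I(H_N)$. The conjugate of $I(H_n)$ has the kernel
$\overline{H_n(r,-q)}$. Hence the symmetric kernels in question are finite
linear combinations of permutations of this kernel and of $H_n$. A
contraction is a product of two operators, so its $L^2$ norm is at most the
operator norm of one factor times the $L^2$ norm of the other. All the
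contractions are thus bounded by $C_n\max_{\mathcal A}|H_n|_{\mathcal A}$,
which tends to zero in probability by Lemma~\ref{lem:gauss}(b).

Integrals of different orders are conditionally uncorrelated, and
$\E\{I(H_n)^2|V_<\}\to0$ by Lemma~\ref{lem:gauss}(a). By \eqref{eq:law},
\[
\E\{|I(H_n)|^2\,|\,V_<\}=
\int_{\{n\ \rm jumps\}}|\hat\phi_0(K(T)/\ell)|^2\,d\PP_\eps.
\]
These numbers are deterministic. By Lemma~\ref{lem:jump} they converge, and
their sum over $n>N$ is small for large $N$, uniformly as $\eps\to0$. Their
sum over $n\ge1$ tends to
\[
\varrho^2=\begin{cases}
|\hat\phi_0(\xi)|^2(1-e^{-\Lambda})&\hbox{in the non-kinetic cases},\\
\E|\hat\phi_0(\bar K(t))|^2-|\hat\phi_0(\xi)e^{-t\D(\xi)}|^2
&\hbox{in the kinetic case}.
\end{cases}
\]
Every sequence $\eps\to0$ has a subsequence along which the hypotheses of the
theorem hold almost surely. Hence the conditional law of $\sum_{n\ge1}I(H_n)$
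given $V_<$ converges in probability to the law of $\varrho Z$.

The remaining term of $I(H)$, with $n=0$, is
$\hat\phi_0(\xi)e^{-i\Phi^k-\Gamma(k)}$, and it is $V_<$-measurable.
Proposition~\ref{prop:chaos} and Lemmas~\ref{lem:modes} and \ref{lem:jump}
now show that, in law,
\[
\psi_\eps(t,\xi)\to\hat\phi_0(\xi)\,e^{iN(0,\sigma^2)}e^{-\bar\Gamma}
+\varrho Z,
\]
with independent $N(0,\sigma^2)$ and $Z$. Here $\bar\Gamma=t\D(\xi)$ in the
kinetic case, and $\bar\Gamma=\Lambda/2$ otherwise. The law of $Z$ is
invariant under rotations, so the phase may be factored out of the whole sum.
This gives the remaining cases of Theorem~\ref{thm:main}.~$\Box$

\end{document}
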